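# An elementary proof of adaptive coverage for empirical Bayesian smoothing splines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the credible balls of smoothing splines, with smoothing parameter and penalty order chosen by marginal likelihood, are honest and adaptive confidence sets. The proof uses one union bound for chi-squared variables and compares the likelihood at its maximiser with the likelihood at three other points. It needs no consistency result for either parameter. The original coverage theorem of Serra and Krivobokova requires a correction, since a constant inflation factor fails when the order may grow like $\log n$. We prove the theorem for bounded orders, and show that a multiple of the square root of the selected order gives coverage for all orders at no cost in the rate.

## 1 Introduction

Suppose that we observe

$$Y_i=f(x_i)+\sigma\epsilon_i,\qquad x_i=\frac{2i-1}{2n},\qquad i=1,\dots,n, \tag{1}$$

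where the errors are independent standard Gaussian variables, and $f$ and $\sigma>0$ are unknown.

A smoothing spline estimator of $f$ depends on a smoothing parameter $\lambda$ and a penalty order $q$. It is the posterior mean for a Gaussian prior (Kimeldorf and Wahba, 1970), so $\lambda$ can be chosen by marginal likelihood (Wahba, 1985). Serra and Krivobokova (2017), SK in what follows, choose $q$ in the same way. Their main result is Theorem 3 of the arXiv version, whose numbering we use. It asserts that the resulting credible ball has a radius of minimax order over Sobolev balls. It also asserts that, after inflation by a constant, the ball covers $f$ with probability tending to one, uniformly over those $f$ in the Sobolev balls that have polished tails.

The polished tail condition is due to Szabó et al. (2015), who select the regularity of a prior in the white noise model. The work closest to ours is Sniekers and van der Vaart (2015), who select the scale of a prior of fixed order in regression with known variance. Rousseau and Szabó (2020) treat sieve priors. All these proofs, and that of SK, first locate the selected parameter in a deterministic set and then bound bias and variance over that set. In SK this takes expansions of two estimating equations and a consistency theorem for each parameter.

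Here we dispense with localisation. The definition of the maximiser gives one deterministic inequality, (6) below, which we use three times. Comparison with a rate-optimal smoother bounds the radius. Comparison with a slightly rougher smoother bounds the bias. Comparison with the highest order shows that the effective dimension diverges. Each smoother is an average of nested projections, so one union bound controls the noise for all $(\lambda,q)$ at once.

Several ingredients are borrowed. Reducing ordered smoothers to partial sums belongs to the theory begun by Kneip (1994); see also Golubev (2010). The union bound is the usual one of model selection (Birgé and Massart, 2001). Our oracle inequality is of the kind studied by Rousseau and Szabó (2017). The use of polished tails to show that rescaling removes a fixed share of the bias is related to the good bias condition of Sniekers and van der Vaart (2015).

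The coverage assertion of SK cannot be proved exactly as printed. Their statement allows orders up to $\log n$, while their proof takes the selected order to be bounded. We prove the assertion for bounded orders, give a counterexample for the full range, and prove a corrected version for that range.

Section 2 defines the procedure, and Section 3 gives the oracle inequality. The coverage theorem is in Section 4 and the counterexample in Section 5. Section 6 concludes. All proofs are in Section 7.

## 2 Empirical Bayesian smoothing splines

For a function $g$ write $\mathbf g=(g(x_1),\dots,g(x_n))^T$. We use $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the norm of $L_2[0,1]$.

For $m\in\mathbb N$ define the penalty matrix $\Omega_m$ by

$$y^T\Omega_my=n\min\{\|g^{(m)}\|^2:\mathbf g=y\}.$$

The minimum is attained by the natural spline interpolant $g_y$. The orthonormal eigenvectors $\phi_{m,i}$ of $\Omega_m$ form the Demmler–Reinsch basis. We write the eigenvalues, in increasing order, as $\mu_{m,i}^{2m}$. The first $m$ vanish, and for these we take the discrete orthonormal polynomials, ordered by degree, as eigenvectors.

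For $\gamma=(\lambda,q)$ with real $q>1/2$, put $m=m(q)=\max(1,\lfloor q\rfloor)$ and

$$S_\gamma=\sum_{i=1}^ns_i\,\phi_{m,i}\phi_{m,i}^T,\qquad s_i=\frac1{1+\lambda\mu_{m,i}^{2q}}. \tag{2}$$

For integer $q$, the vector $S_\gamma Y$ is the smoothing spline at the design points. For real $q$, SK also use the basis of order $\lfloor q\rfloor$, with approximate eigenvalues. Their prescription has no meaning for $q<1$, where we use the basis of order one. All our results and proofs remain valid if $\mu_{m,i}$ in (2) is replaced by the approximation $\pi(i-m)_+$.

Four quantities describe a smoother:

$$\begin{aligned}Q(\gamma)&=Y^T(I-S_\gamma)Y,& A(\gamma)&=\mathbf f^T(I-S_\gamma)\mathbf f,\\ V(\gamma)&=\operatorname{tr}S_\gamma,& D(\gamma)&=-\sum_{i>m}\log(1-s_i).\end{aligned} \tag{3}$$

The marginal log-likelihood of SK is

$$\ell_n(\gamma)=-\tfrac n2\log Q(\gamma)-\tfrac12D(\gamma). \tag{4}$$

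Fix a smoothness interval $B=[\underline b,\bar b]$ and a number $\underline q$ with $1/2<\underline q\le\underline b$. Let $\mathbb Q_n$ be a finite subset of $[\underline q,\log n]$ that meets every subinterval of length $1/\log n$. Let $\hat\gamma=(\hat\lambda,\hat q)$ maximise (4) over the set $\Gamma_n$ of pairs with $q\in\mathbb Q_n$ and $\lambda$ in one of two ranges:

- the *narrow range* $1/n\le\lambda\le1$, which is the one printed in SK;
- the *wide range* $n^{-q/\underline q}\le\lambda\le1$, which contains the narrow one.

The wide range is closer to practice, since the simulations of SK report values of $\hat\lambda$ far below $1/n$. A hat on a quantity in (3) means evaluation at $\hat\gamma$. We set $\hat S=S_{\hat\gamma}$ and $\hat\sigma^2=\hat Q/n$.

The empirical Bayes posterior of $\mathbf f$ is the multivariate $t_n$ law with centre $\hat SY$ and scale matrix $\hat\sigma^2\hat S$. Fix $\alpha\in(0,1)$. Let $r_n(\gamma)^2$ be the $(1-\alpha)$-quantile of $Z^TS_\gamma Z/\chi_n^2$, where $Z\sim N(0,I)$ is independent of $\chi^2_n$. The credible ball inflated by $L$ is

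$$\hat{\mathcal C}_n(L)=\{y\in\mathbb R^n:\ n^{-1/2}|y-\hat SY|\le L\,\hat\sigma\,r_n(\hat\gamma)\}. \tag{5}$$

The Sobolev balls are those of SK. For $\beta>1/2$ and $m=m(\beta)$, let $\psi_i$ be the orthonormal basis of $L_2[0,1]$ satisfying $\int v^{(m)}\psi_i^{(m)}=\omega_i^{2m}\int v\psi_i$ for all $v\in H^m[0,1]$. Then $\mathcal W_\beta(M)$ consists of the continuous $f=\sum_i f_i\psi_i$ with $\sum_if_i^2\omega_i^{2\beta}\le M^2$. For integer $\beta$ this sum is $\|f^{(\beta)}\|^2$.

## 3 Asymptotics of the marginal likelihood maximiser

By (4), the estimator $\hat\gamma$ minimises $Qe^{D/n}$. Thus $Q(\gamma)\ge\hat Q\exp\{(\hat D-D(\gamma))/n\}$, and $e^u\ge1+u$ gives

$$Y^T(S_\gamma-\hat S)Y=\hat Q-Q(\gamma)\le\hat\sigma^2\{D(\gamma)-\hat D\},\qquad\gamma\in\Gamma_n. \tag{6}$$

The first consequence of (6) needs no tail condition. It is proved in Section 7.3.

**Theorem 1.** *For either range, with probability tending to one uniformly over $\beta\in B$ and $f\in\mathcal W_\beta(M)$,*

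$$\hat A+\sigma^2\hat D\le C\min_{\gamma\in\Gamma_n}\{A(\gamma)+\sigma^2D(\gamma)+\sigma^2\log n\}, \tag{7}$$

$$\sigma^2/2\le\hat\sigma^2\le2\sigma^2,\qquad\hat q\,\hat V\le Cn^{1/(2\beta+1)}. \tag{8}$$

*The constant $C$ depends only on $\underline q$, $B$, $M$ and $\sigma$.*

## 4 Credible balls as adaptive confidence sets

Let $L_0>0$, $N\in\mathbb N$ and $\rho\ge2$. We say that $f$ has a polished tail, and write $f\in\mathcal M(L_0,N,\rho)$, if the coefficients $B_i=\phi_{m,i}^T\mathbf f$ satisfy

$$\sum_{i=j}^nB_i^2\le L_0\sum_{j\le i\le\rho j}B_i^2,\qquad N\le j\le n/\rho. \tag{9}$$

SK omit the order from the notation $B_i$ and apply (9) at whichever order is under study. Accordingly, we impose (9) at the given sample size for every $m=m(q)$ with $q\in\mathbb Q_n$. Put $\mathcal W=\bigcup_{\beta\in B}\mathcal W_\beta(M)\cap\mathcal M(L_0,N,\rho)$.

The following theorem is proved in Section 7.4.

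**Theorem 2.**

*(i) For either range there is a constant $K$ such that*

$$\inf_{\beta\in B}\ \inf_{f\in\mathcal W_\beta(M)}\mathbb P_f\{\hat q^{1/2}\,r_n(\hat\gamma)\le Kn^{-\beta/(2\beta+1)}\}=1+o(1).$$

*(ii) For either range, every $\bar q<\infty$ and all large enough $L$,*

$$\sup_{f\in\mathcal W}\mathbb P_f\{\mathbf f\notin\hat{\mathcal C}_n(L),\ \hat q\le\bar q,\ \partial_\lambda\ell_n(\hat\gamma)\ge0\}=o(1).$$

*(iii) For the wide range and all large enough $L$,*

$$\inf_{f\in\mathcal W}\mathbb P_f\{\mathbf f\in\hat{\mathcal C}_n(L\hat q^{1/2})\}=1+o(1).$$

*(iv) If the wide range is cut down to $q\le\bar b+1$ and $\lambda\le1/\log n$, then (i) still holds and, for all large enough $L$,*

$$\inf_{f\in\mathcal W}\mathbb P_f\{\mathbf f\in\hat{\mathcal C}_n(L)\}=1+o(1).$$

Part (i) is the radius assertion of SK, strengthened by the factor $\hat q^{1/2}$.

Part (ii) is their coverage assertion under the two premises of their proof. First, their $\hat\lambda$ solves the estimating equation $\partial_\lambda\ell_n=0$. The weaker condition in (ii) also holds whenever $\hat\lambda$ is not the lower endpoint of its range. Second, their Section 8.4 confines $\hat q$ to a bounded set with probability tending to one.

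Part (iii) needs neither premise, and by (i) its ball still has a radius of minimax order. Part (iv) gives both assertions of SK, with a constant factor and no side condition, for an explicit search set.

## 5 Failure of a constant factor for unbounded orders

The bound on $\hat q$ in part (ii) cannot be dropped, and the factor in part (iii) cannot be replaced by a constant.

**Theorem 3.** *Suppose that $1\in B$. There are constants $N,\rho$ and, for all large $n$, functions $f_n\in\mathcal W_1(M)\cap\mathcal M(2,N,\rho)$ such that, for either range and every fixed $L$,*

$$\mathbb P_{f_n}\{\mathbf f_n\in\hat{\mathcal C}_n(L)\}\to0.$$

The coefficients of $f_n$ drop sharply at an index of order $\log n$. Condition (9) permits such a drop, but the likelihood responds with an order so high that it ignores the signal remaining beyond it. The proof is in Section 7.5 and is not needed for Theorems 1 and 2.

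## 6 Conclusions

Honest and adaptive coverage follows from likelihood comparisons alone, even though the variance is unknown and the basis changes with the order. The consistency theorems of SK, and their comparison with cross validation, are neither used nor reproved.

We make no claim for grids whose lower end approaches $1/2$, where SK do not define the smoother. Nor do we claim coverage in the narrow range when $\hat\lambda=1/n$ fails to solve the estimating equation. We have not shown that $\hat q^{1/2}$ is the smallest possible factor.

## 7 Technical results and proofs

The positive constants $c,C$ may change from line to line. They never depend on $n$, $f$, $\beta$, $\gamma$ or the number $z$ introduced below. Orders satisfy $m\le\log n$, and $n$ is large. We write $P_{m,j}$ for the projection onto the span of $\phi_{m,1},\dots,\phi_{m,j}$.

Besides textbook facts, we use only the Heinz inequality (Kato, 1961, Theorem 1). Let $X_1,X_2$ be nonnegative self-adjoint operators on finite-dimensional Hilbert spaces, and let $R$ be a linear map from the first space to the second. If $\|Ru\|\le a\|u\|$ and $\|X_2Ru\|\le a\|X_1u\|$ for all $u$, then

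$$\|X_2^tRu\|\le a\|X_1^tu\|,\qquad0<t\le1. \tag{10}$$

### 7.1 Demmler–Reinsch basis

The functions $1$ and $\sqrt2\cos\{\pi(l-1)x\}$, $l=2,\dots,n$, sampled at the design points and divided by $\sqrt n$, give an orthonormal basis $e_1,\dots,e_n$ of $\mathbb R^n$. Define $\Lambda$ by $\Lambda e_l=\pi(l-1)e_l$.

For fixed $m$, the growth of the eigenvalues is classical (Speckman, 1985). We need bounds that are uniform in $m$. The interlacing argument below goes back to Bini and Capovani (1983).

**Lemma 1.** *We have $\Omega_m\le\Lambda^{2m}$ and, for $i>m$,*

$$i-m\le2n\sin\frac{\pi(i-m)}{2n+2}\le\mu_{m,i}\le\pi(i-1).$$

*Proof.* Interpolating $y$ by a cosine polynomial gives $\Omega_m\le\Lambda^{2m}$, and hence the upper bound.

Let $\Delta$ be the $(n-m)\times n$ matrix of $m$th differences. If $\mathbf g=y$, then

$$(\Delta y)_i=\int_{[0,1/n]^m}g^{(m)}(x_i+t_1+\dots+t_m)\,dt.$$

Cauchy–Schwarz and summation over $i$ give $|\Delta y|^2\le n^{1-2m}\|g^{(m)}\|^2$. Thus $\Omega_m\ge n^{2m}\Delta^T\Delta$.

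Let $J$ be the $n\times n$ tridiagonal matrix with diagonals $-1,2,-1$. Its eigenvalues are $4\sin^2\{\pi l/(2n+2)\}$, $l=1,\dots,n$. The matrix $\Delta\Delta^T$ has entries $(-1)^{i-j}\binom{2m}{m+i-j}$. It is the principal submatrix of $J^m$ on the indices $\lfloor m/2\rfloor+1,\dots,n-\lceil m/2\rceil$, because no path of $m$ steps between two such indices reaches $0$ or $n+1$. Cauchy's interlacing theorem gives the middle inequality. The first follows from $\sin u\ge2u/\pi$ on $[0,\pi/2]$. ∎

### 7.2 Auxiliary lemmas

Put $k=\lambda^{-1/(2q)}$, so that $s_i=\{1+(\mu_{m,i}/k)^{2q}\}^{-1}$. On $\Gamma_n$ we have $1\le k\le n^{1/(2\underline q)}$.

**Lemma 2.** *For $q\ge\underline q$ and $1\le k\le n$, with constants $c$, $C$ and $\theta<1$ depending only on $\underline q$:*

*(a) $c(k+m)\le V\le C(k+m)$;*

*(b) $D\le CqV$ and $qV\le C(D+q^2)$;*

*(c) $V\le\theta D+2m$.*

*Proof.* Since $\mu_{m,i}\ge i-m$,

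$$V-m\le\int_0^\infty\frac{dt}{1+(t/k)^{2q}}\le\frac{2qk}{2q-1},\qquad D\le\int_0^\infty\log\{1+(k/t)^{2q}\}\,dt.$$

By parts, the second integral is $2q$ times the first. Also $s_i=1$ for $i\le m$, and $s_i\ge1/2$ for $i\le k/\pi$. This proves (a) and the first half of (b).

Each term $-\log(1-s_i)$ of $D$ is at least $s_i$. It is at least $2q$ if $m<i\le k/9$, since $e\pi<9$. Hence

$$D\ge2q(k/9-2m),\qquad D-(V-m)\ge(2q-1)(k/9-2m)_+.$$

The first bound and (a) complete (b). The second bound and (a) give $V\le C_0(D-V+2m)$, which implies (c) with $\theta=C_0/(1+C_0)$. ∎

**Lemma 3.** *For $\beta\in B$ and $f\in\mathcal W_\beta(M)$ there is a point $\gamma_0$ in the narrow range with $A(\gamma_0)+D(\gamma_0)\le Cn^{1/(2\beta+1)}$.*

*Proof.* Let $m=m(\beta)$ and $k=n^{1/(2\beta+1)}$. Choose $q_0\in\mathbb Q_n$ with $m(q_0)=m$ and $|q_0-\beta|\le1/\log n$, and put $\gamma_0=(k^{-2q_0},q_0)$. This point is in the narrow range, and $D(\gamma_0)\le Ck$ by Lemma 2.

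Split $f=g+h$, where $g$ is the projection of $f$ onto $U=\operatorname{span}\{\psi_i:\omega_i\le k\}$. For $i>m$ we have $1/n\le\mu_{m,i}/k\le\pi n$, so $1-s_i\le C(\mu_{m,i}/k)^{2\beta}$. Therefore

$$A(\gamma_0)\le Ck^{-2\beta}|\Omega_m^{\beta/(2m)}\mathbf g|^2+2|\mathbf h|^2.$$

It suffices to bound both terms by $Cnk^{-2\beta}=Ck$.

For $v\in H^m[0,1]$,

$$|\mathbf v|^2+n^{1-2m}\|v^{(m)}\|^2\asymp n\|v\|^2+n^{1-2m}\|v^{(m)}\|^2, \tag{11}$$

with constants depending only on $m$. Indeed, on a window of $m$ consecutive cells of length $1/n$, rescaled to $[0,m]$, the two sides are equivalent squared norms on $H^m$. Such windows cover $[0,1]$ with overlap at most two.

By (11), $|\mathbf u|^2\le Cn\|u\|^2$ for $u\in U$. By (11) and $\mu_{m,n}\le\pi n$, also $n\|g_y\|^2\le C|y|^2$. Define $\mathcal L$ on $U$ by $\mathcal L\psi_i=\omega_i^{2m}\psi_i$. The minimising property of $g_y$ gives, for $u\in U$,

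$$y^T\Omega_m\mathbf u=n\int g_y^{(m)}u^{(m)}=n\int g_y\,\mathcal Lu\le C\sqrt n\,|y|\,\|\mathcal Lu\|.$$

Thus $|\Omega_m\mathbf u|\le C\sqrt n\|\mathcal Lu\|$. Inequality (10) with $t=\beta/(2m)$ yields $|\Omega_m^{\beta/(2m)}\mathbf g|^2\le CnM^2$.

For the remainder, $\|h\|\le Mk^{-\beta}$. If $\beta\ge1$, then also $\|h^{(m)}\|\le Mk^{m-\beta}$, and (11) gives $|\mathbf h|^2\le Cnk^{-2\beta}$.

If $\beta<1$, the $\psi_i$ are cosines and $\omega_i=\pi(i-1)$. Let $h_l$ collect the terms of $h$ with $ln\le i-1<(l+1)n$. The sampled cosines in one such block are orthogonal and have squared length at most $2n$. By Cauchy–Schwarz,

$$\frac{|\mathbf h|}{\sqrt{2n}}\le\sum_{l\ge0}\|h_l\|\le Mk^{-\beta}+M\Big\{\sum_{l\ge1}(\pi ln)^{-2\beta}\Big\}^{1/2}\le Ck^{-\beta}.\qquad∎$$

Fix $\delta\in(0,1)$ with $(1+\delta)^2\theta<1$. The next lemma contains the only uniform probability bound that Theorems 1 and 2 require.

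**Lemma 4.** *For $z>0$ there is an event $E_z$, with $\mathbb P_f(E_z^c)\le Ce^{-cz}+o(1)$ uniformly in $f$, on which $|\epsilon|^2=n+O(n^{3/4})$ and, for all $\lambda>0$ and $q\in\mathbb Q_n$,*

$$\epsilon^TS_\gamma\epsilon\le2V+z,\qquad\big|Q-\sigma^2|\epsilon|^2-A\big|\le\tfrac12A+\sigma^2\{(1+\delta)V+z\}. \tag{12}$$

*Proof.* Let $u_{m,j}$ be the unit vector in the direction of $(I-P_{m,j})\mathbf f$, or zero if that vector vanishes. Put

$$\zeta_{m,j}=|P_{m,j}\epsilon|^2+2(u_{m,j}^T\epsilon)^2.$$

Let $E_z$ be the event that $\big||\epsilon|^2-n\big|\le n^{3/4}$ and that $\zeta_{m,j}\le(1+\delta)j+z$ whenever $m\le j\le n$.

The two terms of $\zeta_{m,j}$ are independent, so $\mathbb Ee^{t\zeta_{m,j}}\le(1-2t)^{-j/2}(1-4t)^{-1/2}$ for $0<t<1/4$. For small $t$ we have $\kappa=(1-2t)^{-1/2}e^{-t(1+\delta)}<1$. A union bound gives $\mathbb P_f(E_z^c)\le Ce^{-tz}\sum_jj\kappa^j+o(1)$.

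For $P=P_{m,j}$ and $a=|(I-P)\mathbf f|$,

$$|(I-P)Y|^2-\sigma^2|\epsilon|^2-a^2=2\sigma a\,u_{m,j}^T\epsilon-\sigma^2|P\epsilon|^2.$$

The right side is at most $a^2/2+\sigma^2\zeta_{m,j}$ in absolute value. So on $E_z$, (12) holds with $P_{m,j}$ in place of $S_\gamma$ and $j$ in place of $V$.

Finally, with $s_{n+1}=0$, we have $S_\gamma=\sum_{j\ge m}(s_j-s_{j+1})P_{m,j}$. The weights are nonnegative and sum to one. Since $Q$, $A$, $V$ and $\epsilon^TS_\gamma\epsilon$ are affine in $S_\gamma$, averaging gives (12). ∎

### 7.3 Proof of Theorem 1

We show that (7) and (8) hold on $E_z$ for all $n\ge n_0(z)$. As $z$ is arbitrary, this proves the theorem.

By Lemma 2(a), $V=o(n)$ uniformly on $\Gamma_n$. Hence (12) gives $\hat\sigma^2\ge\sigma^2/(1+\delta)$. By (12) and Lemma 3, also $\hat Q\le Q(\gamma_0)e^{D(\gamma_0)/n}\le2n\sigma^2$.

Inequality (6) reads $\hat Q+\hat\sigma^2\hat D\le Q(\gamma)+\hat\sigma^2D(\gamma)$. Inserting (12) on both sides gives

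$$\tfrac12\hat A+\sigma^2\Big\{\frac{\hat D}{1+\delta}-(1+\delta)\hat V\Big\}\le\tfrac32A(\gamma)+2\sigma^2\{D(\gamma)+V(\gamma)+z\}.$$

By Lemma 2(c) and the choice of $\delta$, the expression in braces on the left is at least $c\hat D-4\log n$. Also $V(\gamma)\le D(\gamma)+2\log n$. This proves (7) once $\log n\ge z$. Taking $\gamma=\gamma_0$ and using Lemma 2(b),

$$\hat q\hat V\le C\{\hat D+(\log n)^2\}\le Cn^{1/(2\beta+1)}.\qquad∎$$

### 7.4 Proof of Theorem 2

We work on $E_z$ with $n\ge n_0(z)$, so that (8) holds. We drop the hats from $\lambda,q,S,A,V$, and let $k,m,s_i,B_i$ refer to $\hat\gamma$.

#### 7.4.1 The radius

Markov's inequality gives $r_n(\hat\gamma)^2\le V/\{\alpha(n-2)\}$. Together with (8), this proves (i).

The form $Z^TSZ$ has mean $V$ and variance at most $2V$ over $Z$. By Chebyshev's inequality there is $z_0$, depending only on $\alpha$, such that for large $n$

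$$r_n(\hat\gamma)^2\ge V/(2n)\qquad\text{whenever }V\ge z_0. \tag{13}$$

#### 7.4.2 The bias

Let $f\in\mathcal W$, and put

$$j=\max(N,m+\lceil k\rceil),\qquad k'=\pi\rho j,\qquad\lambda'=(k')^{-2q},\qquad\gamma'=(\lambda',q).$$

Primes will indicate evaluation at $\gamma'$. By Lemma 2 and (8), $k'\le CV\le Cn^{1/(2\underline b+1)}$. Hence $j\le n/\rho$, the point $\gamma'$ is in the wide range, and

$$V'\le CV,\qquad D'\le CqV.$$

By Lemma 1, $1-s_i\ge1/2$ for $i\ge j$, and $s_i'\ge1/2$ for $i\le\rho j$. Moreover, $\lambda'/\lambda\le1/2$ and

$$s_i'-s_i=(1-\lambda'/\lambda)\,s_i'(1-s_i). \tag{14}$$

So $S'\ge S$, and $s_i'-s_i\ge(1-s_i)/4$ for $i\le\rho j$. Condition (9) now gives

$$A\le(1+2L_0)\sum_{i\le\rho j}(1-s_i)B_i^2\le4(1+2L_0)\,\mathbf f^T(S'-S)\mathbf f.$$

Since $\mathbf f=Y-\sigma\epsilon$,

$$\mathbf f^T(S'-S)\mathbf f\le2Y^T(S'-S)Y+2\sigma^2\epsilon^TS'\epsilon.$$

By (12), the last term is at most $C\sigma^2(V+z)$.

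In the setting of (iii) or (iv) we have $\gamma'\in\Gamma_n$. Then (6) gives $Y^T(S'-S)Y\le\hat\sigma^2D'\le C\sigma^2qV$.

For (ii) we restrict attention, here and below, to the event that $q\le\bar q$ and $\partial_\lambda\ell_n(\hat\gamma)\ge0$. The latter says that $Y^TS(I-S)Y\le\hat\sigma^2(V-m)$. By (14) and $s_i'\le(\lambda/\lambda')s_i$,

$$Y^T(S'-S)Y\le(\lambda/\lambda')\,Y^TS(I-S)Y\le(k'/k)^{2q}\hat\sigma^2V\le C\sigma^2V,$$

where $C$ now depends on $\bar q$ as well.

In every case $A\le C\sigma^2(qV+z)$. Since $0\le S\le I$, it follows that

$$|SY-\mathbf f|^2\le2A+2\sigma^2\epsilon^TS\epsilon\le C\sigma^2(qV+z). \tag{15}$$

#### 7.4.3 The effective dimension

We show that the case $V<z$ has probability $o(1)$, uniformly in $f$. In (iv) it is impossible for large $n$, since $V\ge ck\to\infty$.

For (ii) and (iii), suppose that $V<z$, and let $C_z$ denote constants that may depend on $z$. Then $k$, $q$ and $A$ are at most $C_z$. Since $1-s_{m+1}\ge(1+k^{2q})^{-1}$, the vector $v=(I-P_{m,m})\mathbf f$ satisfies $|v|^2\le C_z$.

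Take $\gamma_1=(1,q_1)$ with $q_1=\max\mathbb Q_n$, and let $m_1=m(q_1)\ge\log n-2$. By Lemma 1, $D(\gamma_1)\le\sum_{l\ge1}l^{-2q_1}\le2$. Both $S$ and $S_{\gamma_1}$ reproduce polynomials of degree less than $m$. We may therefore replace $Y$ by $w=v+\sigma\epsilon$ on the left of (6). Using also (12),

$$|P_{m_1,m_1}w|^2\le w^TS_{\gamma_1}w\le w^TSw+2\hat\sigma^2\le C_z.$$

Hence $|P_{m_1,m_1}\epsilon|^2\le C_z$. This variable is $\chi^2_{m_1}$ with $m_1\to\infty$, so the probability is $o(1)$.

#### 7.4.4 Coverage

Take $z\ge z_0$. When $V\ge z$, the bounds (8), (13) and (15) give

$$n^{-1}|SY-\mathbf f|^2\le C\sigma^2qV/n\le C\,q\,\hat\sigma^2r_n(\hat\gamma)^2,$$

with $C$ independent of $z$. In (ii) and (iv) the factor $q$ is bounded. So, for $L$ large enough independently of $z$, each failure probability in (ii)–(iv) is at most $Ce^{-cz}+o(1)$, uniformly over $\mathcal W$. Let $n\to\infty$ and then $z\to\infty$.

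For (iv), note that $\gamma_0$ lies in the reduced search set, so the proofs of Theorem 1 and of (i) apply unchanged. ∎

### 7.5 Proof of Theorem 3

Write $R_{m,j}(y)=|(I-P_{m,j})y|^2$. Since $P_{m,j}=P_{j,j}$ for $m>j$, we may assume $m\le j<n$ when bounding it.

#### 7.5.1 Comparison with the cosine basis

By Taylor's formula, $g_y$ is uniformly within $\|g_y^{(m)}\|/(m-1)!$ of a polynomial of degree less than $m$. Thus $\mu_{m,m+1}\ge\{(m-1)!\}^{1/m}\ge m/(2e)$. Together with Lemma 1, this gives $\mu_{m,j+1}\ge j/7$.

Lemma 1 and (10) give $\Omega_m^{1/m}\le\Lambda^2$, so $R_{m,j}(y)\le49|\Lambda y|^2/j^2$. Applying this to the first $j$ cosine terms of $y$ yields

$$R_{m,j}(y)\le C\sum_l\min(1,l^2/j^2)(e_l^Ty)^2. \tag{16}$$

We also need a sharper bound on average, which follows the proof of the trace inequality of Fan (1949). Let $\Pi_l$ project onto $e_1,\dots,e_l$, where $l\le\log n$, and let $j\ge44l$. Put $p_i=|\Pi_l\phi_{m,i}|^2$ and $\nu_i=\mu_{m,i}^{2m}$. As $0\le p_i\le1$ and $\sum_ip_i=l$,

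$$(\nu_{j+1}-\nu_l)\sum_{i>j}p_i\le\sum_i(\nu_i-\nu_l)(p_i-1_{\{i\le l\}})=\operatorname{tr}(\Pi_l\Omega_m)-\sum_{i\le l}\nu_i.$$

Lemma 1 gives $\mu_{m,i}\ge\pi(i-m)_+(1-2/n)$ for $i\le l$. So the right side is at most

$$\pi^{2m}\sum_{i\le l}\{(i-1)^{2m}-(1-4m/n)(i-m)_+^{2m}\}\le2m(\pi l)^{2m}.$$

Since $\nu_{j+1}-\nu_l\ge\frac12(j/7)^{2m}$ and $7\pi l/j<1/2$, summing over $m$ gives

$$\sum_{m\le\min(j,\log n)}\operatorname{tr}\{(I-P_{m,j})\Pi_l\}\le\sum_{m\ge1}4m(7\pi l/j)^{2m}\le Cl^2/j^2. \tag{17}$$

#### 7.5.2 Construction of the signal

Put

$$j_0=\lfloor(\log n)/100\rfloor,\qquad H=(\log n)^{1/4},\qquad\tau=(\log H)^{1/2},\qquad a_l=\tau(j_0/l)^{5/2}.$$

Let $b_l=Ha_l$ for $l\le j_0$ and $b_l=a_l$ for $l>j_0$. Let $f$ be the cosine polynomial with $\mathbf f=\sum_{l\le n}b_l^{1/2}Z_le_l$, where the $Z_l$ are independent standard Gaussian variables. Since $\mathbb E\|f'\|^2\le C\tau Hj_0^{5/2}n^{-1/2}\to0$, we have $f\in\mathcal W_1(M)$ with probability $1-o(1)$.

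We claim that, with probability at least $1/2-o(1)$, for all $m$,

$$R_{m,j}(\mathbf f)\ge jb_{2j}/2\qquad(N\le j\le n/2), \tag{18}$$

$$R_{m,j}(\mathbf f)\le CHja_j\quad(j\ge1),\qquad R_{m,j}(\mathbf f)\le Cja_j\quad(j\ge44j_0). \tag{19}$$

For (18), the span of $e_1,\dots,e_{2j}$ contains a $j$-dimensional subspace orthogonal to the range of $P_{m,j}$. On this subspace the covariance of $\mathbf f$ is at least $b_{2j}I$. Hence (18) fails for a given pair $(m,j)$ with probability at most $\mathbb P(\chi_j^2<j/2)\le e^{-j/16}$. Choose $N$ so that $\sum_{j\ge N}je^{-j/16}\le1/4$.

For (19), a Chernoff bound and a union bound show that, with probability at least $3/4$, we have $\sum_{l\le r}Z_l^2\le Cr$ for all $r$. The weights $\min(1,l^2/j^2)a_l$ decrease in $l$ and have sum at most $Cja_j$. So (16) and summation by parts give the first bound in (19). They also give the second bound for the part of $\mathbf f$ with $l>j_0$.

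Let $\mathbf f_0$ be the remaining part. Its covariance is $\sum_{l\le j_0}d_l\Pi_l$, where $d_l\ge0$ and $\sum_ld_ll^2=\sum_{l\le j_0}(2l-1)b_l\le CH\tau j_0^{5/2}$. By (17), for $j\ge44j_0$,

$$\mathbb E\max_mR_{m,j}(\mathbf f_0)\le CHj^{-1/2}\cdot ja_j.$$

Apply Markov's inequality along $j=44j_02^r$, $r\ge0$, and use monotonicity in $j$. This gives $R_{m,j}(\mathbf f_0)\le Cja_j$ for all $m$ and all $j\ge44j_0$, except with probability $O(Hj_0^{-1/2})=o(1)$. The claim follows.

Let $f_n\in\mathcal W_1(M)$ be a realisation satisfying (18) and (19). Let $\rho\ge88$ be an integer and $N\le j\le n/\rho$. Use the first bound in (19) if $2j\le j_0$, and the second otherwise. For $\rho$ large enough,

$$R_{m,\rho j}(\mathbf f_n)\le C\rho^{-3/2}jb_{2j}\le\tfrac12R_{m,j}(\mathbf f_n).$$

Hence $f_n\in\mathcal M(2,N,\rho)$.

#### 7.5.3 Loss of coverage

Work on $E_z$, with the notation of Section 7.4. Since $m_1\ge44j_0$, (19) gives $A(\gamma_1)\le R_{m_1,m_1}(\mathbf f_n)\le C\tau\log n$. By (7),

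$$A+\hat D\le C\tau\log n.$$

Take $j=\lfloor j_0/2\rfloor$. By (18), $A\ge(1-s_{j+1})jH\tau/2$, so $1-s_{j+1}\le C/H$. Therefore $\hat D\ge(j-m)\log(H/C)$. As $\tau=o(\log H)$, this forces $q\ge c\log n$. Lemma 2(b) then gives $V\le C\log n$.

Choose an integer $j'\ge2V$ of exact order $\log n$. For $i>j'$ we have $s_i\le V/i\le1/2$. By (18),

$$|(I-S)\mathbf f_n|^2\ge\tfrac14R_{m,j'}(\mathbf f_n)\ge c\tau\log n.$$

On the other hand, $|S\epsilon|^2$ and $n\hat\sigma^2r_n(\hat\gamma)^2$ are both at most $C\log n$. Since $\tau\to\infty$, for every fixed $L$ and all large $n$ we have $\mathbf f_n\notin\hat{\mathcal C}_n(L)$ on $E_z$. Letting $z\to\infty$ completes the proof. ∎
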